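\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\Os}{\mathrm{O}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\title{Uniform convergence of normalized numbers of interval crossings to local times of self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bednorz, Das and {\L}ochowski obtained local times of self-similar processes with stationary increments as weak limits of normalized numbers of interval crossings. We prove that under local nondeterminism and a moment condition the convergence is uniform in level and time, and that polynomial decay of correlations makes it almost sure. This covers Rosenblatt processes, Hermite processes of every order, continuous linear fractional stable motions, fractional Brownian motions and stable processes.

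Under the original assumptions alone, we prove weak convergence in $L^1$ and identify the obstruction to strong convergence. For every index in $(0,1)$, examples show that both strong and almost sure convergence can fail under those assumptions.
\end{abstract}

\section{Introduction}

This article concerns the sense in which the local time of a real process can be recovered by counting crossings of short intervals.

For Brownian motion the construction is due to L\'evy. Chacon, Le Jan, Perkins and Taylor \cite{CLPT} showed that it converges almost surely and uniformly in the level. Related constructions exist for Markov processes \cite{FT}, and uniform ones for L\'evy processes \cite{BPT}. Outside the Markov and semimartingale classes, the closest result is that of Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP}. Using Gaussian conditioning and stochastic sewing, they proved almost sure uniform convergence for fractional Brownian motion (fBm) with Hurst index $H<1/2$. Approximations of local times of fractional processes by statistics of discrete samples are studied in \cite{Jeg,Duf,PR}.

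Bednorz, Das and {\L}ochowski \cite[Theorem 2.2]{BDL} proved that, for any c\`adl\`ag path, convergence of the normalized truncated variation implies weak convergence of the normalized crossing numbers, viewed as measures on the levels. They applied this to self-similar processes with stationary increments, among them fBms, Rosenblatt processes and stable processes. Their general conclusion involves only continuous test functions, and it is almost sure only along an unspecified sequence of widths.

We examine how far these two restrictions can be lifted. Our main theorem lifts both for a large class of processes, with no Gaussian, Markov or martingale structure. Its principal assumption is local nondeterminism, the standard condition for continuity of local times. We also describe the crossing numbers under the assumptions of \cite{BDL} alone, and show that these assumptions imply neither strong nor almost sure convergence. We do not obtain rates of convergence.

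\textbf{Preview}. Section \ref{s:main} states the results. In Section \ref{s:aux} crossing numbers are bounded by sums of smooth functions of finitely many values of the path. Section \ref{s:proofs} proves the two convergence theorems. Section \ref{s:ex} contains the examples and the counterexamples.

\section{Main results}\label{s:main}

\begin{dfn}
Let $x$ be a real c\`adl\`ag path, $I$ a compact interval or a finite set of times, $y\in\R$ and $c>0$.

The number of crossings $\n^{y,c}(x,I)$ is the largest $k$ for which there are $t_0<\dots<t_k$ in $I$ with $x_{t_i}$ lying alternately in $(-\infty,y-c/2]$ and $[y+c/2,\infty)$. It is $0$ if there are no such times.

The truncated variation is $\TV^c(x,I)=\sup\sum_i(|x_{t_i}-x_{s_i}|-c)_+$, the supremum being over all $s_1<t_1\le s_2<\dots\le s_k<t_k$ in $I$.

The number of oscillations $\Os^c(x,I)$ is the largest $k$ for which such increments $x_{t_i}-x_{s_i}$ can have alternating signs and moduli at least $c$.
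\end{dfn}

In \cite{BDL} one of the two inequalities defining a crossing is strict. That count lies between $\n^{y,c'}$ and $\n^{y,c}$ for every $c'>c$ and equals ours for a.e.\ $y$. All results and proofs below apply to both counts.

Throughout, $X$ is a real c\`adl\`ag process with stationary increments which is self-similar with index $H\in(0,1)$. Its local time $L^y_t$, if it exists, satisfies $\int_0^tg(X_s)\dd s=\int g(y)L_t^y\dd y$ for all Borel $g\ge0$. We put
\[
\kappa=1/H-1,\qquad N_c(y,t)=c^{\kappa}\,\n^{y,c}(X,[0,t]).
\]
If $\E\TV^1(X,[0,1])<\infty$, Kingman's theorem gives the a.s.\ limits
\[
Z_c=\lim_{t\to\infty}t^{-1}c^\kappa\TV^c(X,[0,t]).
\]
By scaling they have a common law, whose finite mean we denote by $C$. The assumption of \cite{BDL} is the following.

\begin{itemize}
\item[(E)] $\E\TV^1(X,[0,1])<\infty$, and for each $k\in\N$ the stationary sequence $\TV^1(X,[jk,(j+1)k])$, $j\ge0$, is ergodic.
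\end{itemize}

Under (E) we have $Z_c=C$. If $X$ also has a local time, then by \cite[Theorem 2.5, Corollaries 2.7 and 4.3]{BDL}, for bounded continuous $g$,
\begin{equation}\label{old}
\int g(y)N_c(y,t)\dd y\to C\int g(y)L_t^y\dd y\qquad\text{as }c\downarrow0
\end{equation}
in probability, and a.s.\ along some sequence of widths.

We shall use three other conditions.

\begin{itemize}
\item[(LND)] For all $m,K\in\N$ there is $A$ such that, for $0=t_0<\dots<t_m$ and $\xi\in\R^m$,
\[
\Big|\E\exp\Big(i\sum_{j=1}^m\xi_j(X_{t_j}-X_{t_{j-1}})\Big)\Big|\le A\Big(1+\max_j|\xi_j|(t_j-t_{j-1})^H\Big)^{-K}.
\]
\item[(M)] $\E|X_1|^p<\infty$ for some $p>1$, $\E(|X_1|\wedge|X_2-X_1|)^{p'}<\infty$ for some $p'>1/H$, and $\Os^1(X,[0,1])$ has moments of all orders.
\item[(D)] For each $m$ there are $A,\gamma>0$ such that, for $t_1,\dots,t_m\in[0,1]$ and $\xi\in\R^m$, the variables $U_s=\exp(i\sum_j\xi_j(X_{s+t_j}-X_s))$ satisfy
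\[
|\mathrm{Cov}(U_0,U_s)|\le A(1+|\xi|)^2s^{-\gamma},\qquad s\ge1.
\]
\end{itemize}

Condition (LND) is the characteristic function form \cite{BN,SSV} of the local nondeterminism of Berman \cite{Ber} and Nolan \cite{Nol}. Condition (M) is stated so as to allow heavy tails and jumps. It holds whenever $X_1$ has all moments. Indeed, for $a<H$ the $a$-H\"older norm of $X$ on $[0,1]$ then has all moments, and its power $1/a$ bounds $\Os^1(X,[0,1])$.

\begin{theorem}\label{t:main}
Assume (LND) and (M). Then $\E\TV^1(X,[0,1])<\infty$, $Z_c>0$ a.s., $X$ has a jointly continuous local time, and for every $t_*>0$
\begin{equation}\label{inprob}
\sup_{y\in\R,\ t\le t_*}|N_c(y,t)-Z_cL_t^y|\to0\quad\text{in probability as }c\downarrow0.
\end{equation}
If (D) also holds, then $Z_c=C$ and, with probability $1$,
\begin{equation}\label{as}
\lim_{c\downarrow0}\ \sup_{y\in\R,\ t\le t_*}\big|c^{1/H-1}\n^{y,c}(X,[0,t])-CL_t^y\big|=0 .
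\end{equation}
\end{theorem}

No ergodicity is needed for \eqref{inprob}. Integrating it in $y$ shows that the ratio $\n^{y,c}(X,[0,t])/\TV^c(X,[0,1])$, which involves neither $H$ nor $C$, tends to $L^y_t$ uniformly in probability.

\begin{cor}\label{c:ex}
Relation \eqref{as} holds for the following processes:
\begin{enumerate}
\item Rosenblatt processes and Hermite processes of every order, $H\in(1/2,1)$;
\item linear fractional symmetric $\alpha$-stable motions \eqref{lfsm}, $1<\alpha<2$, $H\in(1/\alpha,1)$;
\item fBms, $H\in(0,1)$, and strictly $\alpha$-stable L\'evy processes, $\alpha\in(1,2]$.
\end{enumerate}
\end{cor}

The next theorem has exactly the assumptions under which \eqref{old} was proved.

\begin{theorem}\label{t:gen}
Assume that (E) holds and that $X$ has a local time. Then for every $t>0$ and every bounded measurable $g:\Omega\times\R\to\R$,
\begin{equation}\label{weak}
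\E\Big|\int g(\cdot,y)\big(N_c(y,t)-CL_t^y\big)\dd y\Big|\to0\qquad\text{as }c\downarrow0.
\end{equation}
Moreover, there are a probability measure $\nu$ on $[0,\infty)$ with mean $C$ and, on an extension of the probability space, random fields $\sigma_c(y)\ge0$ such that for every $t>0$
\begin{gather}
\E\int|N_c(y,t)-\sigma_c(y)L_t^y|\dd y\to0,\label{twoscale}\\
\E\int|N_c(y,t)-CL_t^y|\dd y\to t\int|z-C|\,\nu(\mathrm{d}z).\label{defect}
\end{gather}
Thus $N_c\to CL$ in $L^1(\P\otimes\mathrm{d}y)$ if and only if $\nu=\delta_C$. This is the case if the map $\Theta$ in \eqref{skew} is ergodic.
\end{theorem}

In particular $N_c(\cdot,t)\to CL_t$ weakly in $L^1(\P\otimes\mathrm{d}y)$. The analogous statement for deterministic paths is false \cite[Sect.~5.6]{BDL}. Finally, neither (LND) nor (D) can be omitted from Theorem \ref{t:main}, even under (E).

\begin{theorem}\label{t:counter}
Let $H\in(0,1)$.

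(a) There is a process satisfying (E), with a jointly continuous local time, such that for all $y\in\R$ and $t>0$
\[
(N_c(y,t),L_t^y)\to(\sigma L_t^y,L_t^y)\quad\text{in law as }c\downarrow0,
\]
where $\sigma>0$ is non-constant and independent of $L$. Hence $N_c(\cdot,t)$ does not tend to $CL_t$ in $\P\otimes\mathrm{d}y$-measure along any sequence $c\to0$. For $H<1/2$ the process is continuous and $X_1$ has all moments.

(b) There is a continuous process satisfying (E) and (LND), with all moments finite, such that for every $t>0$
\[
\limsup_{c\downarrow0}\int N_c(y,t)\dd y=\infty\quad\text{a.s.}
\]
Thus even \eqref{old} need not hold almost surely.
\end{theorem}

\section{Notation, definitions and auxiliary results}\label{s:aux}

\textit{Notation:} The maps $\theta_sx=x_{s+\cdot}-x_s$ and $D_cx=c^{-1}x_{c^{1/H}\cdot}$ preserve the law of $X$. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$. For a kernel $\psi$ on $\R$ we put $\psi_r=r^{-1}\psi(\cdot/r)$ and $\hat\psi(\xi)=\int e^{i\xi v}\psi(v)\dd v$. Constants hidden in $\lesssim$ may depend on the law of $X$ and on the fixed data of a statement, but not on the scale parameters $c,r,\rho,R$.

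\subsection{Local times}

\begin{lem}\label{l:lt}
Under (LND), $X$ has a jointly continuous local time. For all $t,Y>0$, a H\"older norm of $y\mapsto L_t^y$ on $[-Y,Y]$ is integrable.
\end{lem}
\begin{pf}
This is Berman's classical argument; see \cite{Ber} and \cite[Sect.~3]{SSV}. Let $0\le a<1$ and $H(1+2a)<1$. With $\eta_j=\xi_j+\dots+\xi_q$ we have $\prod|\xi_j|^a\le\prod(1+|\eta_j|)^{2a}$. So for bounded ordered times (LND) gives
\[
\int_{\R^q}\prod_j|\xi_j|^a\,\big|\E e^{i\sum\xi_jX_{t_j}}\big|\dd\xi\lesssim\prod_j(t_j-t_{j-1})^{-H(1+2a)}.
\]
The right side is integrable in the times. Fourier inversion, with $a=0$ and with some $a>0$, yields the existence of $L$ and $\|L_t^y-L_s^z\|_q\lesssim|t-s|^{1-H}+|y-z|^a$ for all even $q$. Now apply Kolmogorov's criterion.
\end{pf}

\subsection{Crossings, oscillations and truncated variation}

Shrinking the crossed interval does not decrease the number of crossings. By the generalized Banach indicatrix theorem \cite[Theorem 1]{Loc},
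\begin{equation}\label{banach}
\int\n^{y,c}(x,I)\dd y=\TV^c(x,I).
\end{equation}

Give a time $s$ the label $+$ if $x_s\ge y+c/2$, and $-$ if $x_s\le y-c/2$. Then $\n[s,t]:=\n^{y,c}(x,[s,t])$ counts the changes of label. Hence, for $s\le u\le t$,
\begin{equation}\label{add}
0\le\n[s,t]-\n[s,u]-\n[u,t]\le\ind\{|x_u-y|<c/2\}.
\end{equation}
Cut $[0,t]$ at $s,s+h,s+2h,\dots$ and average over $s\in[0,h)$. For $0<h\le t$ this gives
\begin{equation}\label{avg}
\begin{split}
\frac1h\int_0^{t-h}\n[s,s+h]\dd s&\le\n[0,t]\\
&\le\n[0,h]+\frac1h\int_0^t\big(\n[s,s+h]+\ind\{|x_s-y|<c/2\}\big)\dd s.
\end{split}
\end{equation}
Clearly $\n^{y,c}\le\Os^c$, and $\Os^c(x,[s,t])\le\Os^c(x,[s,u])+\Os^c(x,[u,t])+1$.

We also need the standard inequality
\begin{equation}\label{tvo}
\TV^c\le\TV^{c'}+(c'-c)\Os^c,\qquad c<c'.
\end{equation}
To see it, discard the zero terms in a sum defining $\TV^c$. If two consecutive increments are positive, insert the increment between them when it is below $-c$, and merge them otherwise. Treat negative pairs likewise. The sum does not decrease and becomes alternating, so it has at most $\Os^c$ terms.

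\begin{lem}\label{l:osc}
Under (M), for $q\ge1$, a time interval $I$ and an interval $W$ with $|W|\ge c$,
\[
\Big\|c^\kappa\int_W\n^{y,c}(X,I)\dd y\Big\|_q\lesssim c^\kappa|W|+|I|,
\]
with a constant independent of $I$ and $W$.
\end{lem}
\begin{pf}
Project the values of $X$ onto $W+[-c/2,c/2]$. This preserves $\n^{y,c}$ for $y\in W$, does not increase any $\Os^a$, and makes $\TV^a$ vanish for $a\ge|W|+c$. By \eqref{banach} and \eqref{tvo}, the integral is at most $\sum_aa\,\Os^a(X,I)$, where $a\in\{c,2c,4c,\dots\}$ and $a\le2|W|$. Cutting $I$ into pieces of length $a^{1/H}$ gives $\|\Os^a(X,I)\|_q\lesssim1+|I|a^{-1/H}$. It remains to sum two geometric series.
\end{pf}

\subsection{Admissible functionals}

For a measurable functional $F\ge0$ of c\`adl\`ag paths put
\[
F^\circ(x)=\int F(x-u)\dd u,\qquad\|F\|_*=\E F^\circ(X).
\]

\begin{dfn}\label{d:adm}
$F$ is admissible if there are $m,T,A\ge1$ such that for every $R\ge3$ there is a functional $F_R$, $0\le F_R\le F$, with the following properties.

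(a) $\|F-F_R\|_*\le A/R$.

(b) $F_R(x)$ is a sum of at most $R^A$ terms $f(x_{t_1},\dots,x_{t_k})$. Here $k\le m$, $0\le t_1<\dots<t_k\le T$, and $f$ is supported in $[-R^A,R^A]^k$ and has $C^{m+2}$ norm at most $R^A$.

(c) With $\Lambda=A(\log R)^A$,
\[
F_R(x)\le\Lambda\ind\{|x_0|\le\Lambda\}+\Lambda\int_{-\Lambda}^\Lambda\n^{w,1/\Lambda}(x,[0,T])\dd w.
\]
\end{dfn}

The number $m$ does not depend on $R$. This is why we need no control of the constants in (LND) as the number of times grows.

\begin{lem}\label{l:sand}
Assume (M). Then $\E\TV^1(X,[0,1])<\infty$. For every $T\ge1$ there are admissible $F^-,F^+$ with $\|F^+-F^-\|_*\le3$ and
\[
F^-(x)\le\n^{0,1}(x,[0,T])\le\n^{0,1}(x,[0,T])+\ind\{|x_0|<1/2\}\le F^+(x).
\]
\end{lem}
\begin{pf}
\emph{Discretization.} Let $\D_j=\{kT2^{-j}:0\le k\le2^j\}$. A point $v\in\D_j\setminus\D_{j-1}$ has neighbours $v^\pm=v\pm T2^{-j}$. Let $x'_v$ be the median of $x_{v^-},x_v,x_{v^+}$, and let $\Sigma_v$ be the segment joining $x_v$ to $x_v'$. Call $v$ bad if $|\Sigma_v|>j^{-2}$ and $\Sigma_v$ meets $[-1,1]$. For $2j^{-2}<a\le1$ we claim that
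\[
\n^{0,a}(x,\D_j)\le\n^{0,a-2j^{-2}}(x,\D_{j-1})+2\#\{v\in\D_j\setminus\D_{j-1}:v\text{ is bad}\}.
\]
First replace $x_v$ by $x'_v$ wherever $|\Sigma_v|>j^{-2}$. Each replacement changes the count by at most $2$, and does not change it unless $v$ is bad. The remaining replacements move values by at most $j^{-2}$, which is absorbed by shrinking the interval. Now every value at a point of $\D_j\setminus\D_{j-1}$ lies between its neighbours, so deleting these points does not affect the count. This proves the claim.

Fix $J\ge8$. By right-continuity, $\n^{0,1}(x,[0,T])\le\n^{0,1-1/J}(x,\D_j)$ for large $j$. Iterating the claim gives
\begin{equation}\label{disc}
\n^{0,1}(x,[0,T])\le\n^{0,1-3/J}(x,\D_J)+2\#\{v\notin\D_J:v\text{ is bad}\}.
\end{equation}

\emph{Smoothing.} By mollification there are smooth functions $f^\pm$ of $(x_s)_{s\in\D_J}$, with bounded derivatives, such that the counts on $\D_J$ satisfy
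\[
\n^{0,1+1/J}\le f^-\le\n^{0,1},\qquad\n^{0,1-3/J}\le f^+\le\n^{0,1-4/J}.
\]
The endpoints of $\Sigma_v$ are $1$-Lipschitz functions of $(x_{v^-},x_v,x_{v^+})$ in the maximum norm. So there is a smooth function $e_v$ of these three values, with $k$th derivatives $O(j^{2k})$, such that
\[
\ind\{v\text{ is bad}\}\le e_v\le\ind\{|\Sigma_v|>j^{-2}/2,\ \Sigma_v\cap[-2,2]\ne\emptyset\}.
\]
Choose a smooth $\omega$ with $\ind_{[-1/2,1/2]}\le\omega\le\ind_{[-1,1]}$ and put
\[
F^-=f^-,\qquad F^+=f^++\omega(x_0)+2\sum_{j>J}\ \sum_{v\in\D_j\setminus\D_{j-1}}e_v.
\]
The required pointwise inequalities follow from \eqref{disc}.

Since $|\Sigma_v|\le|x_v-x_{v^-}|\wedge|x_{v^+}-x_v|$, condition (M) gives
\begin{equation}\label{ev}
\sum_{v\in\D_j\setminus\D_{j-1}}\|e_v\|_*\le\sum_v\E(|\Sigma_v|+4)\ind\{|\Sigma_v|>j^{-2}/2\}\lesssim j^{2p'}2^{-j(p'H-1)}.
\end{equation}
Also $\|f^+\|_*\le\E\TV^{1/2}(X,\D_J)<\infty$. Therefore $\E\TV^1(X,[0,T])\le\|F^+\|_*<\infty$ for all $T$, and by scaling the same holds for every truncation level. Moreover,
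\[
\E\TV^{1+1/J}(X,\D_J)\le\|f^-\|_*\le\|f^+\|_*\le\E\TV^{1-4/J}(X,[0,T]).
\]
As $J\to\infty$ both ends tend to $\E\TV^1(X,[0,T])$, by monotone convergence and \eqref{tvo}. The term $\omega(x_0)$ has norm at most $2$. We may thus fix $J$ so that $\|F^+-F^-\|_*\le3$.

\emph{Admissibility.} Take $m=2^J+1$. Discard the $e_v$ with $j>A_1\log R$. By \eqref{ev} this costs $O(1/R)$ in $\|\cdot\|_*$ if $A_1$ is large. Multiply each remaining term $f(x_{t_1},\dots,x_{t_k})$ by $\prod_i\omega(R^{-A_2}x_{t_i})$.

To estimate the cost of this, let $\Xi=\max_i|X_{t_i}|$. The terms are uniformly bounded, and each vanishes at $X-u$ unless $|u|\le\Xi+2$. So the cost per term is
\[
\lesssim\E(\Xi+2)\ind\{4\Xi+4>R^{A_2}\}\lesssim R^{-A_2(p-1)}.
\]
There are $O(R^{A_1})$ terms, so (a) and (b) hold for large $A_2$ and $A$.

For (c), note that $f^\pm\le4\int_{-1/8}^{1/8}\n^{w,1/4}(x,[0,T])\dd w$. If $e_v\ne0$, then some segment of length $j^{-2}/2$ in $[-3,3]$ lies between $x_{v^-}$ and $x_v$. By \eqref{add},
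\[
\sum_{v\in\D_j\setminus\D_{j-1}}e_v\le4j^2\int_{-3}^3\n^{w,j^{-2}/4}(x,[0,T])\dd w.
\]
Summing over $j\le A_1\log R$ gives (c).
\end{pf}

\section{Interval crossings and local times of self-similar processes}\label{s:proofs}

In the first two subsections we assume (LND) and (M), and fix $t,Y>0$. Write $\ell=c^{1/H}$ and define
\[
\mu_c^F(y,I)=\frac1c\int_IF\Big(\frac{X_{s+\ell\,\cdot}-y}{c}\Big)\dd s,\qquad\mu_c^F(y)=\mu_c^F(y,[0,t]).
\]
Convolutions act on $y$. Note that $\E\int\mu_c^F(y)\dd y=t\|F\|_*$. Fix a real Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$. The exponent $A'$ below depends only on $F$ and may change from line to line.

\subsection{Fluctuations in the level variable}

\begin{lem}\label{l:key}
There is $\delta>0$ such that, for every admissible $F$ and every real Schwartz function $\psi$ with $\hat\psi=0$ on $[-1/2,1/2]$,
\[
\E\sup_{|y|\le Y}|\psi_r*\mu_c^F(y)|\lesssim r^\delta,\qquad0<c\le r\le1.
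\]
\end{lem}
\begin{pf}
Fix $b$ with $1<b<\min(2,1/H)$, put $\delta=(b-1)/16$, and fix an even $q\ge1/\delta$. The left side is $\lesssim\|F\|_*/r$, so we may assume that $r$ is small. Take $R=r^{-2}$. The contribution of $F-F_R$ is $\lesssim1/(rR)=r$. It remains to treat $\mu=\mu_c^{F_R}$.

We write $\lessapprox$ for $\lesssim$ up to a fixed power of $\log(1/r)$. For $\rho\in[r,r^{2\delta}]$ put
\[
\tau=\rho^b,\quad I_k=[k\tau,(k+1)\tau]\cap[0,t],\quad a(\rho)=\sup_y\Big\|\frac1\rho\int_y^{y+\rho}\mu(z)\dd z\Big\|_q.
\]
Since $r$ is small, $\ell T\le\tau/2$. Let $V_k=(\psi_\rho*\mu(\cdot,I_k))(y)$. All bounds below are uniform in $y$.

\emph{Step 1: one block.} Put $I_k'=I_k+[0,\ell T]$. Property (c) and the first inequality in \eqref{avg} give
\[
\int_y^{y+\rho}\mu(z,I_k)\dd z\le2\Lambda^2\tau+2\Lambda^2Tc^\kappa\int_{y-\Lambda c}^{y+\rho+\Lambda c}\n^{w,c/\Lambda}(X,I_k')\dd w.
\]
We have $c^\kappa\rho\le\rho^{1/H}\le\tau$. By Lemma \ref{l:osc}, the $L^q$ norm of the right side is therefore $\lessapprox\tau$. As $\psi$ decays rapidly, $\|V_k\|_q\lessapprox\tau/\rho$. There are $O(1/\tau)$ blocks, so
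\begin{equation}\label{block}
a(\rho)\lessapprox\rho^{-1},\qquad\big\|\max_k|V_k|\big\|_q\lessapprox\tau^{1-1/q}\rho^{-1}\le\rho^{8\delta}.
\end{equation}
Since $F_R\ge0$, we also have
\begin{equation}\label{l1}
\Big\|\sum_k|V_k|\Big\|_q\le\big\||\psi_\rho|*\mu(y)\big\|_q\lesssim a(\rho).
\end{equation}

\emph{Step 2: distinct blocks.} Write each function in (b) as $f(z)=\int\tilde f(\eta)e^{i\eta\cdot z}\dd\eta$, where
\begin{equation}\label{four}
|\tilde f(\eta)|\lesssim R^{A'}(1+|\eta|)^{-m-2}.
\end{equation}
With $\bar\eta=\sum_j\eta_j$, its contribution to $V_k$ equals
\[
\frac1c\int_{I_k}\int\tilde f(\eta)\,\hat\psi(\rho\bar\eta/c)\exp\Big(\frac ic\sum_j\eta_j(X_{s+\ell t_j}-y)\Big)\dd\eta\dd s.
\]
Take $\bar\eta$ as one of the integration variables. By \eqref{four}, the weight multiplying the exponential has total variation $\lesssim R^{A'}\tau/\rho$. It vanishes unless $|\bar\eta|/c\ge1/(2\rho)$.

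Let $k_1<\dots<k_q$ have the same parity. Then $\E V_{k_1}\cdots V_{k_q}$ is an integral of characteristic functions of at most $qm$ values of $X$. Express these values through consecutive increments. The times coming from the last block are separated from all earlier ones by a gap of length at least $\tau/2$. The increment over this gap has coefficient $\bar\eta/c$, where $\eta$ is the variable of the last block. By (LND), the characteristic function is $\lesssim\rho^{K(1-bH)}$ for every $K$.

Since $R\le\rho^{-1/\delta}$, the weights and the number of terms are bounded by a fixed power of $1/\rho$. Taking $K$ large, we obtain
\begin{equation}\label{orth}
|\E Q|\lesssim\rho^q,\qquad Q=\sum_{k_1,\dots,k_q\text{ distinct}}V_{k_1}\cdots V_{k_q},
\end{equation}
where all indices range over one parity class.

We now use the numerical inequality behind the superorthogonality theorem of Gressman, Pierce, Roos and Yung \cite[Proposition 2]{GPRY}. With $V=\sum V_k$ and $B=(\sum V_k^2)^{1/2}$, it states that
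\[
|Q-V^q|\le(q!-1)B^2\max(|V|,B)^{q-2}.
\]
By Young's inequality, $V^q\le2Q+A_qB^q$ for a constant $A_q$. Also $B^2\le\max|V_k|\sum|V_k|$. Take expectations, apply the Cauchy--Schwarz inequality with \eqref{block}, \eqref{l1} and \eqref{orth}, and add the two parity classes. This gives
\begin{equation}\label{self}
\sup_y\|\psi_\rho*\mu(y)\|_q\lessapprox\rho^{4\delta}(1+a(\rho))^{1/2}.
\end{equation}

\emph{Step 3: induction on scales.} Put $\tilde a(\rho)=\sup_y\|\phi_\rho*\mu(y)\|_q$, so that $\tilde a\lesssim a$. Choose a Schwartz function $\chi\ge\ind_{[-1,1]}$ with $\hat\chi$ supported in $[-1,1]$. Since $\chi=\chi*\phi$, we also have $a\lesssim\tilde a$.

Apply \eqref{self} to the kernel $\phi-\phi_2$, and use $a(\rho)\le2a(2\rho)$. We get $\tilde a(\rho)-\tilde a(2\rho)\lessapprox\rho^{4\delta}(1+\tilde a(2\rho))^{1/2}$, and hence
\[
(1+\tilde a(\rho))^{1/2}-(1+\tilde a(2\rho))^{1/2}\lessapprox\rho^{4\delta}.
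\]
Let $\rho_0$ be the largest number $2^kr$ not exceeding $r^{2\delta}$. Sum over $\rho=r,2r,\dots,\rho_0/2$ and use \eqref{block} at $\rho_0$. This gives $a(r)\lessapprox r^{-2\delta}$. By \eqref{self}, $\|\psi_r*\mu(y)\|_q\lessapprox r^{3\delta}$, so $\|\psi_r*\mu(y)\|_q\lesssim r^{2\delta}$.

The same bound holds for the kernel $\psi'$. Finally, $h=\psi_r*\mu$ satisfies $rh'=(\psi')_r*\mu$ and
\[
\sup_{|y|\le Y}|h(y)|^q\lesssim r^{-1}\int_{-Y-1}^{Y+1}(|h|^q+|rh'|^q)\dd y.
\]
Thus $\E\sup_{|y|\le Y}|h(y)|\lesssim r^{2\delta-1/q}\le r^\delta$.
\end{pf}

\subsection{Uniform convergence}

For $\|F\|_*<\infty$, Birkhoff's theorem defines
\[
\langle F\rangle_c=\lim_{w\to\infty}\frac1w\int_0^wF^\circ(\theta_sD_cX)\dd s.
\]
Its law does not depend on $c$, and its mean is $\|F\|_*$.

\begin{lem}\label{l:conv}
Let $F$ be admissible and let $g$ be a smooth probability density supported in $[-1,1]$. Then
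\[
\Delta_c:=\sup_{|y|\le Y}|g_c*\mu_c^F(y)-\langle F\rangle_cL_t^y|\to0\quad\text{in probability.}
\]
Under (D), $\langle F\rangle_c=\|F\|_*$ and $\E\Delta_c\lesssim c^{\eps}$ for some $\eps>0$ and all small $c$.
\end{lem}
\begin{pf}
For $\rho=2^kc\le1$ we have
\[
g_c-g_c*\phi_\rho=(g-g*\phi)_c+\sum_{j=0}^{k-1}g_c*(\phi-\phi_2)_{2^jc}.
\]
We measure errors in the norm $\E\sup_{|y|\le Y}|\cdot|$. By Lemma \ref{l:key}, $g_c*\mu_c^F(y)$ differs by $O(\rho^\delta)$ from
\[
g_c*\phi_\rho*\mu^F_c(y)=\int_0^t\int F(D_c\theta_sX-u)\,(g_c*\phi_\rho)(y-X_s-cu)\dd u\dd s.
\]
Divide $[0,t]$ into equal cells of length $w\ell$, with $w$ of order $\ell^{-1/2}$. Let $s'$ be the left end of the cell containing $s$, so that $\E|X_s-X_{s'}|\lesssim c^{1/2}$. We make three replacements.

First, replace $F$ by $F_R$. The error is $O(1/(\rho R))$.

Second, replace the kernel by $\phi_\rho(y-X_{s'})$. The two kernels differ by $O(\rho^{-2}(c+c|u|+|X_s-X_{s'}|))$. By (b), $F_R^\circ\lesssim R^{A'}$ and $\E\int|u|F_R(X-u)\dd u\lesssim R^{A'}$. So the error is $O(\rho^{-2}R^{A'}c^{1/2})$.

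Third, on each cell replace $F_R^\circ(D_c\theta_sX)=F_R^\circ(\theta_{s/\ell}D_cX)$ by $\langle F_R\rangle_c$. The error is $O(\rho^{-1}E_R(w))$, where
\[
E_R(w)=\E\Big|\frac1w\int_0^wF_R^\circ(\theta_sX)\dd s-\langle F_R\rangle_1\Big|\to0\quad\text{as }w\to\infty.
\]

We arrive at $\langle F_R\rangle_c\int_0^t\phi_\rho(y-X_{s'})\dd s$. Changing $s'$ back to $s$ and $F_R$ back to $F$ produces errors of the same orders as before. Thus
\begin{equation}\label{total}
\E\sup_{|y|\le Y}\big|g_c*\mu_c^F-\langle F\rangle_c\,\phi_\rho*L_t\big|\lesssim\rho^\delta+\frac1{\rho R}+\frac{R^{A'}c^{1/2}}{\rho^2}+\frac{E_R(w)}\rho.
\end{equation}
By Lemma \ref{l:lt}, $\E\sup_{|y|\le Y}|\phi_\rho*L_t-L_t|\lesssim\rho^a$ for some $a>0$. Keep $\rho$ within a factor $2$ of a fixed $\rho_0$, and let $c\to0$, $R\to\infty$ and $\rho_0\to0$ in this order. This proves the first assertion.

Now assume (D), with $\gamma<1$. By scaling, (D) extends to times in $[0,T]$. It gives
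\[
\Big\|\frac1w\int_0^w(U_s-\E U_0)\dd s\Big\|_2\lesssim(1+|\xi|)w^{-\gamma/2}.
\]
Each term of $F_R^\circ(x)$ is a constant multiple of the integral of $\tilde f(\eta)\exp(i\sum\eta_jx_{t_j})$ over the hyperplane $\bar\eta=0$. By \eqref{four} and Minkowski's inequality, $\langle F_R\rangle_1$ is constant and $E_R(w)\lesssim R^{A'}w^{-\gamma/2}$. By (a), $\langle F\rangle_1$ is constant too. Finally, in \eqref{total} take $R=\rho^{-2}$, with $\rho$ of the order of a sufficiently small power of $c$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:main}]
The integrability and the continuity are in Lemmas \ref{l:sand} and \ref{l:lt}. By superadditivity, $kZ_1$ dominates the conditional expectation of $\TV^1(X,[0,k])$ given the $\theta_k$-invariant events. So on $\{Z_1=0\}$ we have a.s.\ $\TV^1(X,[0,k])=0$, and hence $|X_k|\le1$, for all $k$. But $\P(|X_k|\le1)=\P(|X_1|\le k^{-H})\to0$, since $X_1$ has a density by (LND). Hence $Z_c>0$ a.s.

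Take $F^\pm$ from Lemma \ref{l:sand} and use \eqref{avg} with $h=\ell T$. For $t'<t$ and small $c$,
\[
T^{-1}\mu_c^{F^-}(y,[0,t'])\le N_c(y,t)\le T^{-1}\mu_c^{F^+}(y,[0,t])+c^\kappa\Os^c(X,[0,\ell T]).
\]
The last term has mean $O(c^\kappa)$. Integrating \eqref{avg} in $y$, dividing by $t$ and letting $t\to\infty$, we also get
\[
T^{-1}\langle F^-\rangle_c\le Z_c\le T^{-1}\langle F^+\rangle_c.
\]
The means of the outer terms differ by at most $3/T$. Convolve the bounds on $N_c$ with $g_c$ and apply Lemma \ref{l:conv}. Then let $t'\uparrow t$ and $T\to\infty$. This gives
\begin{equation}\label{smooth}
\sup_{|y|\le Y}|(g_c*N_c(\cdot,t))(y)-Z_cL_t^y|\to0\quad\text{in probability.}
\end{equation}
Under (D), the same bounds show that $Z_c=C$. By the Borel--Cantelli lemma they also show that \eqref{smooth} holds a.s.\ along $c=\lambda^{-k}$, for each $\lambda>1$.

The smoothing is removed by monotonicity, as in \cite{CLPT,DLMP}. Let $\lambda\in(1,2)$, and take $g$ supported in $\{|v|\le(\lambda-1)/4\}$. Inclusion of the crossed intervals gives
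\begin{equation}\label{mono}
\lambda^{-\kappa}g_{\lambda c}*N_{\lambda c}\le N_c\le\lambda^\kappa g_{c/\lambda}*N_{c/\lambda}.
\end{equation}
Likewise $\lambda^{-\kappa}Z_{\lambda c}\le Z_c\le\lambda^\kappa Z_{c/\lambda}$, and the means of the outer terms differ by $(\lambda^\kappa-\lambda^{-\kappa})C$. Letting $\lambda\downarrow1$ proves \eqref{inprob} for fixed $t$ and $|y|\le Y$.

Under (D), compare $c\in[\lambda^{-k-1},\lambda^{-k}]$ with the two endpoints and apply \eqref{mono} to them. Almost surely, uniformly in $|y|\le Y$,
\[
\lambda^{-2\kappa}CL_t^y-o(1)\le N_c(y,t)\le\lambda^{2\kappa}CL_t^y+o(1).
\]
Letting $\lambda\downarrow1$ along a sequence proves \eqref{as} for fixed $t$ and $|y|\le Y$.

For $t\le t_*$, both $N_c$ and $L$ vanish when $|y|>\sup_{s\le t_*}|X_s|$. This gives uniformity over $y\in\R$. Uniformity in $t$ follows because $N_c$ is monotone in $t$ and $L$ is uniformly continuous on $\R\times[0,t_*]$.
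\end{pf}

\subsection{Convergence without local nondeterminism}

The following proof uses an $L^1$ form of Hopf's ratio ergodic theorem.

\begin{pf}[Proof of Theorem \ref{t:gen}]
Extend $X$ to a self-similar process with stationary increments indexed by $\R$. Let $M$ be the product of its law and Lebesgue measure. The invertible map
\begin{equation}\label{skew}
\Theta(x,y)=(\theta_1x,\,y-x_1)
\end{equation}
preserves $M$. Regard $L_T$ and $n_T=\n^{y,1}(x,[0,T])$ as functions of $(x,y)$, and define
\[
f(x,y)=\lim_{m\to\infty}\big(\n^{y,1}(x,[-m,1])-\n^{y,1}(x,[-m,0])\big).
\]
The limit exists because the difference depends on the past only through its last label. By \eqref{add} and the additivity of local time, $M$-a.e.,
\begin{equation}\label{coc}
0\le\sum_{j=0}^{k-1}f\circ\Theta^j-n_k\le\ind\{|y|<1/2\},\qquad\sum_{j=0}^{k-1}L_1\circ\Theta^j=L_k.
\end{equation}
Hence $\int f\dd M=C$, while $\int L_1\dd M=1$.

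Let $G$ be the set of levels at which the local time of $X$ over the whole time axis is positive. The occupation measure is absolutely continuous and carried by $G$. So $X_s$ is a density point of $G$ for a.e.\ $s$. By stationarity, $0$ is a.s.\ a density point of $G$. By self-similarity, the law of $|G\cap[-r,r]|/(2r)$ does not depend on $r$. Therefore $G$ a.s.\ has full measure.

It follows that a $\Theta$-invariant set which is null for $L_1\dd M$ is null for $M$. By the Radon--Nikodym theorem on the invariant $\sigma$-field, there is an invariant function $\sigma\ge0$ with
\[
\int\Phi\,(f-\sigma L_1)\dd M=0\quad\text{for all bounded invariant }\Phi.
\]
The bounded invariant functions form the annihilator of $\{h-h\circ\Theta:h\in L^1(M)\}$. By the Hahn--Banach theorem, $f-\sigma L_1$ lies in the closure of this subspace. Its ergodic averages thus tend to $0$ in $L^1(M)$. By \eqref{coc} and monotonicity in $T$,
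\[
T^{-1}\|n_T-\sigma L_T\|_{L^1(M)}\to0\qquad\text{as }T\to\infty.
\]

Let $\nu$ be the law of $\sigma$ under $L_1\dd M$. Its mean is $C$. Put $\sigma_c(y)=\sigma(D_cX,y/c)$ and $T=tc^{-1/H}$. By scaling, the left side of \eqref{twoscale} equals $(t/T)\|n_T-\sigma L_T\|_{L^1(M)}$. This proves \eqref{twoscale}. Similarly, by the invariance of $\sigma$,
\[
\E\int h(\sigma_c(y))L_t^y\dd y=\frac tT\int h(\sigma)L_T\dd M\to t\int h\dd\nu
\]
for $\nu$-integrable $h\ge0$. Taking $h(z)=|z-C|$ gives \eqref{defect}. If $\Theta$ is ergodic, $\sigma$ is constant. Taking $h(z)=(z-K)_+$ gives
\begin{equation}\label{ui}
\lim_{K\to\infty}\lim_{c\downarrow0}\E\int(N_c(y,t)-KL_t^y)_+\dd y=0.
\end{equation}

By \eqref{ui} and $\int L_t^y\dd y=t$, the convergence \eqref{old} holds in $L^1(\P)$. So \eqref{weak} holds for finite sums $g'=\sum\ind_{A_i}(\omega)g_i(y)$ with disjoint events $A_i$ and bounded continuous $g_i$. Any measurable $g$ with $|g|\le1$ can be approximated in $L^1(L_t^y\dd y\dd\P)$ by such sums with $|g'|\le1$. Since
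\[
|g-g'|N_c\le K|g-g'|L_t+2(N_c-KL_t)_+,
\]
relation \eqref{ui} extends \eqref{weak} to $g$.
\end{pf}

\section{Examples and counterexamples}\label{s:ex}

The first three subsections verify (LND), (M) and (D), and so prove Corollary \ref{c:ex}. The last two prove Theorem \ref{t:counter}. We begin with three observations.

First, by stationarity and scaling, (LND) follows if the two-sided process satisfies, for every $K$,
\begin{equation}\label{lnd}
\Big|\E\exp\Big(i\int f\dd X\Big)\Big|\le A_K(1+|\xi|)^{-K}
\end{equation}
for all compactly supported step functions $f$ equal to $\xi$ on $(0,1)$.

Second, let $0<b<1$ and $k_s(u)=(s-u)_+^{b-1}$. For $\varphi\in C_c^\infty(0,1)$, Abel's inversion formula gives
\begin{equation}\label{abel}
\varphi(s)=\int k_s(u)h(u)\dd u,\qquad h(u)=\frac{\sin\pi b}\pi\int(u-v)_+^{-b}\varphi'(v)\dd v.
\end{equation}
The function $h$ is bounded, vanishes for $u<0$, and is $O(u^{-1-b})$ at infinity.

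Third, suppose that $X$ is a shift-covariant function of a stationary noise which is independent on disjoint intervals. Suppose also that each $X_t$, $t\in[0,1]$, is within $O(s^{-\gamma})$ in $L^1$, uniformly in $t$, of a function of the noise on $[-s/2,1]$. Then for $s\ge2$ the variables $U_0$ and $U_s$ are within $O(|\xi|s^{-\gamma})$ in $L^1$ of independent variables of modulus $1$. So (D) holds.

\subsection{Rosenblatt and Hermite processes}

Let $I_d$ be the $d$-fold Wiener--It\^o integral with respect to white noise on $\R$. Up to a constant factor, the Hermite process of order $d$ is
\[
X_t=I_d\Big(\int_0^tk_s^{\otimes d}\dd s\Big),\qquad b=\frac12-\frac{1-H}d.
\]
The Rosenblatt process is the case $d=2$. All moments are finite, so (M) holds.

We have $\int k_vk_{v'}\dd u=\text{const}\,|v-v'|^{2b-1}$. Hence, for $t\le1$, restricting the kernel to $[-s/2,1]^d$ produces a mean square error
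\[
\lesssim s^{2b-1}\int_0^1\int_0^1|v-v'|^{(d-1)(2b-1)}\dd v\dd v'\lesssim s^{2b-1}.
\]
This gives (D).

Estimates of type (LND) for $d=2$ are in \cite{KNSV,SSV}, and Malliavin nondegeneracy for all orders is proved in \cite{Mol}. We give a direct proof of \eqref{lnd}.

Take nonzero functions $\varphi_1,\dots,\varphi_m\ge0$ in $C_c^\infty(0,1)$ with disjoint supports. Let $h_1,\dots,h_m\in L^2$ be given by \eqref{abel}, and put $h_z=\sum z_jh_j$ for $z\in\R^m$. Shifting the noise by $h_z$ changes $V=\int f\dd X$ by
\[
\sum_{l=1}^d\binom dlI_{d-l}\Big(\int f(s)\Big(\sum_jz_j\varphi_j(s)\Big)^lk_s^{\otimes(d-l)}\dd s\Big)=\xi\sum_{j=1}^mP_j(z_j).
\]
Here we used the disjointness of the supports. Each $P_j$ is a random polynomial of degree $d$ with deterministic leading coefficient $\int\varphi_j^d>0$.

Average the Cameron--Martin formula against a smooth, compactly supported probability density $\omega$ on $\R^m$. This gives
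\[
\E e^{iV}=\E\Big[e^{iV}\int_{\R^m}\prod_je^{i\xi P_j(z_j)}\,\Psi(z)\dd z\Big],\qquad\Psi(z)=\omega(z)e^{-I_1(h_z)-\|h_z\|_{L^2}^2/2}.
\]
By van der Corput's lemma, $|\int_0^ze^{i\xi P_j(v)}\dd v|\lesssim|\xi|^{-1/d}$, uniformly in $z$ and in the lower coefficients. Integrating by parts once in each variable, we get
\[
|\E e^{iV}|\lesssim|\xi|^{-m/d}\,\E\int|\partial_1\cdots\partial_m\Psi|\dd z\lesssim|\xi|^{-m/d}.
\]
Since $m$ is arbitrary, \eqref{lnd} follows.

\subsection{Linear fractional stable motions}

Let $W$ be a two-sided symmetric $\alpha$-stable L\'evy process, let $b=H-1/\alpha>0$, and put
\begin{equation}\label{lfsm}
X_t=\int\big((t-u)_+^b-(-u)_+^b\big)\dd W_u.
\end{equation}
The variable $\int f\dd X$ is symmetric stable, with scale proportional to the $L^\alpha$ norm of $f^*=\int f(s)k_s\dd s$. Take $\int\varphi=1$ in \eqref{abel}. Then $|\xi|=|\int f^*h|\lesssim\|f^*\|_{L^\alpha}$, which gives \eqref{lnd}. Restricting the noise to $[-s/2,1]$ produces an $L^1$ error $O(s^{H-1})$, which gives (D).

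The first two parts of (M) hold with $p=p'\in(1/H,\alpha)$. For the third, put $w(u)=1\wedge|u|^{b-1}$, so that $\int w^\alpha<\infty$. The increment of the kernel in \eqref{lfsm} over $[s,t]\subset[0,1]$ is at most $w(u)|t-s|^b$. Write $X=X'+X''$, where $X''$ comes from the jumps with $|\Delta W_u|w(u)>1$. Their number $\mathcal N$ is Poisson with finite mean.

The variable $X'_t-X'_s$ is symmetric, and its $q$th cumulant is $O(|t-s|^{bq})$ for each $q\ge2$. So a H\"older norm of $X'$ on $[0,1]$ has all moments.

The functions $(t-u_i)^{b-1}$, $i\le k$, with distinct $u_i$, form a Chebyshev system on $t>\max u_i$: a nontrivial combination has fewer than $k$ zeros there \cite{Kar}. Hence $X''$ has at most $(\mathcal N+1)^2$ intervals of monotonicity.

Thus $[0,1]$ splits into intervals on which $X''$ is monotone and $X'$ oscillates by less than $1$, and the number of these intervals has all moments. On each of them $\Os^1(X,\cdot)\le1$. This proves (M).

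\subsection{Fractional Brownian motions and stable processes}

For fBm, (M) is clear. Condition (LND) follows from the classical inequality \cite{Ber}
\[
\mathrm{Var}\sum_{j=1}^m\xi_j(X_{t_j}-X_{t_{j-1}})\ge a_m\sum_{j=1}^m\xi_j^2(t_j-t_{j-1})^{2H},\qquad a_m>0.
\]
Truncating the Mandelbrot--Van Ness representation gives (D) with $\gamma=1-H$.

For a strictly $\alpha$-stable process with $\alpha\in(1,2]$, independence of the increments gives (LND) and (D). It also gives the first two parts of (M), with $1<p<\alpha<p'<2\alpha$. Consider the successive times at which $X$ has moved by at least $1/2$ since the previous such time. They form a renewal process, and each increment of modulus at least $1$ contains a renewal. So $\Os^1(X,[0,1])$ has all moments.

\subsection{Failure of strong convergence}

The construction is modelled on the diffusion with random scale function of Kawazu and Kesten \cite{KK}. Building self-similar processes from affine-invariant Poisson processes, as here and in the next subsection, is a method of Vervaat \cite{Ver}.

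\begin{pf}[Proof of Theorem \ref{t:counter}(a)]
\emph{The environment.} Choose $\alpha\in(1,2]$ with $\beta:=\kappa/(\alpha-1)>1$, taking $\alpha=2$ if $H<1/2$. Let $\{(u_i,r_i)\}$ be a Poisson process on $\R\times(0,\infty)$ with intensity $r^{-2}\dd u\dd r$. Let $\zeta$ be the Cantor function, extended by $0$ on the left and $1$ on the right. Put
\[
S(y)=\sum_ir_i^\beta\big(\zeta((y-u_i)/r_i)-\zeta(-u_i/r_i)\big).
\]

On a bounded interval, the terms with $r_i\le1$ have a total increment of finite mean, because $\beta>1$. For $r>1$, the $u$ giving a non-constant term form a set of measure $O(r^{\log2/\log3})$. So only finitely many such terms occur, and $S$ is continuous. It is strictly increasing, because every interval contains some $[u_i,u_i+r_i]$.

Translations and dilations preserve the intensity, and as their parameter diverges they move any compact set off any other. They therefore act on the Poisson process in a mixing way. In particular, $S$ is $\beta$-self-similar with stationary ergodic increments, and is a homeomorphism of $\R$. The points in $[0,1/2]\times[\eps,1/2]$ show that $\P(S(1)<\eps^\beta)\le e^{1-1/(2\eps)}$. So the non-constant variable $S(1)$ has all negative moments.

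\emph{The process.} Let $W$ be an independent symmetric $\alpha$-stable process, a standard Brownian motion if $\alpha=2$, with jointly continuous local time $\mathcal L$. Put
\[
A_v=\int\mathcal L_v^{S(y)}\dd y,\qquad X_t=S^{-1}\big(W_{A^{-1}(t)}\big).
\]
The clock $A$ is continuous and strictly increasing. It is unbounded, because $\mathcal L^z_\infty=\infty$ a.s.\ for each $z$ by point recurrence. A change of variables shows that $X$ has the jointly continuous local time $L_t^y=\mathcal L^{S(y)}_{A^{-1}(t)}$. Scaling $y$ by $a$ scales $S$ by $a^\beta$, $\mathcal L$ by $a^{\beta(\alpha-1)}$, and $A$ by $a^{1+\kappa}$. Hence $X$ is $H$-self-similar.

The time change of a symmetric Markov process by a positive continuous additive functional is symmetric with respect to the Revuz measure of that functional \cite[Theorem 6.2.1]{FOT}. Here this measure is the image of Lebesgue measure under $S$. Thus, given $S$, the process $X$ is a conservative Markov process whose kernels $P_t^S$ preserve Lebesgue measure.

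For measurable $\Psi\ge0$, the quantity
\[
\Gamma(I,J)=\E\int_I\int_J\Psi(\theta_zS)P_t^S(y,\mathrm{d}z)\dd y
\]
is unchanged when $I$ and $J$ are translated together. Summing over integer translates gives $\Gamma([0,1),\R)=\Gamma(\R,[0,1))$. This says that $\E\Psi(\theta_{X_t}S)=\E\Psi(S)$. By the Markov property, $X$ has stationary increments.

\emph{Ergodicity.} Let $\Phi(X)$ be bounded and invariant under all $\theta_t$, and put $h(S)=\E[\Phi\mid S]$. Then $h(\theta_{X_t}S)=\E[\Phi\mid S,(X_s)_{s\le t}]$ is a martingale with constant $L^2$ norm. So it is constant in $t$ and equals $\Phi$. Since $L^y_\infty>0$ for a.e.\ $y$, it follows that $h(\theta_yS)=h(S)$ for a.e.\ $y$. By ergodicity of $S$, both $h$ and $\Phi$ are constant.

The eigenfrequencies of the flow $(\theta_t)$ form a countable set, which is invariant under dilations by self-similarity. So $0$ is the only one, and every $\theta_k$ is ergodic.

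\emph{Crossings.} The crossings of $[y-c/2,y+c/2]$ by $X$ are the crossings of $[S(y-c/2),S(y+c/2)]$ by $W$. Apply \eqref{as} to $W$, whose constant we denote by $C_W$. Almost surely, locally uniformly in $y$,
\[
N_c(y,t)=\sigma_c(y)(L_t^y+o(1)),\qquad\sigma_c(y)=C_W\Big(\frac{S(y+c/2)-S(y-c/2)}{c^\beta}\Big)^{1-\alpha}.
\]
Each $\sigma_c(y)$ has the law of the integrable variable $C_WS(1)^{1-\alpha}$. As $N_c(\cdot,1)$ vanishes for $|y|>\sup_{s\le1}|X_s|$, the variables $c^\kappa\TV^c(X,[0,1])$ are tight as $c\downarrow0$. If $\E\TV^1(X,[0,1])$ were infinite, they would tend to infinity in probability, by superadditivity, the ergodic theorem and scaling. So (E) holds.

By mixing under dilations about $y$, the variable $\sigma_c(y)$ is asymptotically independent of $(S,W)$. This proves the convergence in law. By Fatou's lemma,
\[
\liminf_{c\downarrow0}\E\int_{-1}^1\big(|N_c(y,t)-CL_t^y|\wedge1\big)\dd y>0,
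\]
which excludes convergence in measure along any sequence.

\emph{Moments for $\alpha=2$.} Given $S$, the passage times $\tau_j$ of $X$ from $j$ to $j+1$ are independent. Put $\xi_j=S(j+1)-S(j+1/2)$. The local time gathered during this passage at any $y\in[j,j+1/2]$ is exponential with mean at least $2\xi_j$. If $\tau_j\le\eps$, this local time is at most $4\eps$ on at least half of $[j,j+1/2]$. Markov's inequality gives $\P(\tau_j\le\eps\mid S)\le4\eps/\xi_j$.

Hence $\P(\sup_{s\le\eps}X_s\ge k)=O(\eps^k)$ for every $k\in\N$, and the same argument applies to $-X$. By scaling, $X_1$ has all moments.
\end{pf}

\subsection{Failure of almost sure convergence}

\begin{pf}[Proof of Theorem \ref{t:counter}(b)]
Let $R_j=2^{4^j}$. Take a Poisson process of points $(j,u,r)\in\N\times\R\times(0,\infty)$ with intensity $2^{-j}R_j^{-1}r^{-2}\dd u\dd r$. Attach to each point the wave
\[
w(s)=\pm jr^H\sin\big(2\pi(s-u)/r\big)\ind_{[u,u+R_jr]}(s),
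\]
with independent fair signs.

For given $j$ and $r$, the $u$ with $w(1)\ne w(0)$ form a set of measure at most $2R_jr$. So for $q\ge1$,
\[
\E\sum_w|w(1)-w(0)|^q\lesssim\sum_j2^{-j}j^q\int_0^\infty r^{qH}(1\wedge r^{-1})^q\,\frac{\mathrm{d}r}r<\infty.
\]
Hence $V_s=\sum_w(w(s)-w(0))$ is $H$-self-similar, has stationary mixing increments and all moments, and has a continuous version. Let $X=V+B^H$, where $B^H$ is an independent fBm. Then $X$ satisfies (M) and (E). It inherits (LND) from $B^H$, because the characteristic functions factorize.

Fix $t>0$. The mean number of waves with index $j$, with $r\le R_j^{-1/2}$ and with $[0,t]\subset[u,u+R_jr]$ is, for large $j$,
\[
2^{-j}R_j^{-1}\int_{t/R_j}^{R_j^{-1/2}}(R_jr-t)r^{-2}\dd r\ge2^{-j}\big(\log(R_j^{1/2}/t)-1\big)\to\infty.
\]
So such a wave $w$ exists with probability tending to $1$. Choose one without looking at the signs, and put $c=jr^H$. Then $c\le jR_j^{-H/2}\to0$. Each period contains an increment of modulus $2c$, so for large $j$
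\[
c^\kappa\TV^c(w,[0,t])\ge c^{1/H}\lfloor t/r\rfloor\ge tj^{1/H}/2.
\]

Reversing the sign of $w$ preserves the law of the configuration and turns $X$ into a process $X'$ with the increments of $X-2w$. Since $\TV^c$ is convex and even, $2\TV^c(w)\le\TV^c(X)+\TV^c(X')$ on $[0,t]$. Thus, conditionally on $B^H$, we have $c^\kappa\TV^c(X,[0,t])\ge tj^{1/H}/2$ with probability at least $1/2-o(1)$. The event
\[
\Big\{\limsup_{c\downarrow0}c^\kappa\TV^c(X,[0,t])=\infty\Big\}
\]
therefore has conditional probability at least $1/2$.

Deleting finitely many waves changes $X$ by a Lipschitz function, and hence changes $\TV^c(X,[0,t])$ by an amount bounded in $c$. So, given $B^H$, the event is a tail event of the marked Poisson process. By Kolmogorov's zero--one law it has probability $1$. Formula \eqref{banach} completes the proof.
\end{pf}

\end{document}
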